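\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cone}{{\mathfrak c}}
\newcommand{\pf}{{\mathfrak p}_{\rm flip}}
\newcommand{\Pf}[1]{\Phi_{\rm flip}^{#1}}
\newcommand{\flip}{\operatorname{Flip}}
\newcommand{\geom}{\operatorname{Geom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Crossing any number of walls]{Analytic continuation of a parametric polytope across any number of walls}
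\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Berline and Vergne computed how the set-theoretic analytic continuation of a partition polytope changes across one wall. We give a closed formula for two arbitrary topes. It involves no path, and its terms are indexed by the cells of the dual hyperplane arrangement which separate the topes. The same cells form complexes which compute, over $\Z$, each of the cohomology groups whose alternating sum is the continuation. The resulting decomposition extends to unbounded and non simple polyhedra, and to fans which are neither simplicial nor projective. We find the largest possible jump of a multiplicity for a given number of inequalities, and we classify the ways in which a simple wall can act on the individual cohomology groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $\Phi=(\phi_1,\dots,\phi_N)$ be a sequence of non zero vectors spanning a real vector space $F$ of dimension $r\geq1$, and let $d=N-r$. For $\lambda\in F$, set
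$$
V(\Phi,\lambda)=\Big\{x\in\R^N;\ \sum_i x_i\phi_i=\lambda\Big\},\qquad
\p(\Phi,\lambda)=V(\Phi,\lambda)\cap\R^N_{\geq0}.
$$
Suppose for the moment that the cone $\cone(\Phi)$ generated by $\Phi$ is salient, that is, contains no line. Then $\p(\Phi,\lambda)$ is a polytope whose facets move parallel to themselves with $\lambda$. The hyperplanes spanned by elements of $\Phi$ are the \emph{walls}. The points lying on no wall are \emph{regular}, and the connected components of the regular set are the \emph{topes}.

For $\lambda$ in a tope $\tau$, write $\p(\Phi,\lambda)$ as a signed sum of cones, and let these cones follow $\lambda$ when it leaves $\tau$. This procedure goes back to Varchenko \cite{Var}. Berline and Vergne \cite{BV} call its result the analytic continuation of the polytope, and they encode it, for all $\lambda$ at once, in a polynomial
$$
X(\Phi,\tau)=\sum_{B\subseteq\{1,\dots,N\}}z(\tau,B)\,w_B,\qquad
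w_B=\prod_{i\notin B}p_i\prod_{i\in B}q_i .
$$
Here $p_i$ stands for the condition $x_i\geq0$ and $q_i$ for $x_i<0$. The integer $z(\tau,B)$ is the multiplicity, in the continuation, of the semi-open polyhedron
$$
\pf(\Phi,B,\lambda)=\{x\in V(\Phi,\lambda);\ x_i<0\text{ for }i\in B,\ x_i\geq0\text{ for }i\notin B\}.
$$

Let $\Pf{A}$ be obtained from $\Phi$ by changing the sign of $\phi_i$ for $i\in A$, and let $\flip_A$ exchange $p_i$ and $q_i$ for $i\in A$. The main theorem of \cite{BV} concerns two \emph{adjacent} topes. If $A$ indexes the vectors which lie strictly on the side of $\tau_1$ of the common wall, it reads
\begin{equation}\label{eq:BV}
X(\Phi,\tau_1)=X(\Phi,\tau_2)-(-1)^{|A|}\flip_AX(\Pf{A},\tau_2).
\end{equation}
Distant topes are reached in \cite{BV} by iteration. A path which crosses $\ell$ walls gives $2^\ell$ terms, defined recursively, and their list depends on the path.

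Two examples suggest what a direct formula should look like. For $\Phi=(1,1)$ and $\tau=\R_{>0}$, we have $X=p_1p_2-q_1q_2$: beyond the wall, a closed segment becomes minus an open segment. For $\Phi=(e_1,e_1,e_2,e_2)$ in $\R^2$ and $\tau$ the positive quadrant, we have
$$
X=(p_1p_2-q_1q_2)(p_3p_4-q_3q_4).
$$
In the negative quadrant, the closed rectangle has become an open one, with all four inequalities reversed. No wall has the four vectors strictly on one side. However, a linear form lying between the normals to the two walls is positive on all four. So we will use all the linear forms which separate two topes.

For $\xi\in F^*$, write $\xi_i=\la\xi,\phi_i\ra$. The hyperplanes $\xi_i=0$ cut $F^*$ into relatively open cones, which we call \emph{cells}. For a cell $C$, let $C^+$ be the set of $i$ such that $\xi_i>0$ on $C$. Let $\CS(\tau_1,\tau_2)$ be the set of cells whose elements are $\geq0$ on $\tau_1$ and $\leq0$ on $\tau_2$.

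\begin{theorem}\label{th:main}
For any two topes $\tau_1$ and $\tau_2$,
\begin{equation}\label{eq:main}
X(\Phi,\tau_1)=\sum_{C\in\CS(\tau_1,\tau_2)}(-1)^{\dim C+|C^+|}\flip_{C^+}X(\Pf{C^+},\tau_2).
\end{equation}
\end{theorem}

For adjacent topes, the separating cells are the origin and one half-line, and (\ref{eq:main}) is (\ref{eq:BV}). When $\ell$ walls separate the topes, there are at most $\sum_{j\leq r}\binom{\ell}{j}$ terms. Let us describe how far the formula extends.

\smallskip
\noindent$\bullet$ \emph{Salience and projectivity are not needed.} Formula (\ref{eq:main}) holds for every $\Phi$, and $\tau_1$ may be replaced by any simplicial fan which subdivides the cone generated by the facet normals, with rays among them (Theorem \ref{th:comb}). Such a fan need not come from a polytope, and two of them need not be joined by any sequence of flips \cite{San}. The corresponding decomposition into semi-open polyhedra holds also for non simplicial fans and non regular parameters (Theorem \ref{th:geom}).

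\smallskip
\noindent$\bullet$ \emph{The decomposition holds in each cohomological degree.} The integer $z(\tau,B)$ is the Euler characteristic of groups $H^i(\tau,B)$, which for rational data give the weight spaces of the cohomology of divisors on a toric variety. The study of the individual groups is proposed in the last section of \cite{BV}. We show that the separating cells with $C^+=B$ span a complex which computes all of them (Theorems \ref{th:degree} and \ref{th:geom}).

\smallskip
\noindent$\bullet$ \emph{The size of the jump has a sharp bound.} In the salient case, with $n=\lfloor N/2\rfloor$, a multiplicity changes by at most $\binom{n}{\lfloor n/2\rfloor}$ between any two topes, and this value is reached for every $N\geq2$. If $N$ and $d$ are even, the largest possible value of $|z(\tau,B)|$ is $\binom{N/2-1}{d/2}$ (Theorem \ref{th:bounds}). For the other parities we bound this second maximum, but we do not determine it.

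\smallskip
\noindent$\bullet$ \emph{Complexes cannot be replaced by a numerical rule.} One might hope that (\ref{eq:BV}) lifts to Poincar\'e polynomials, with a correction depending only on the vectors in the wall and on the sides occupied by the others. This is false. At the simplest walls, the degree of the jump is governed by a simplicial complex, and every complex occurs, apart from two trivial ones (Theorem \ref{th:universal}).

\bigskip

Let us indicate the relation with earlier work. For the number of lattice points, a tope is compared with the whole parameter space by Paradan's decomposition \cite{Par}, see also \cite{DPV}, \cite{SV}. That decomposition depends on a scalar product, and its terms involve the continuations attached to subsystems of $\Phi$. Closer to (\ref{eq:main}) is the formula of Cavalieri, Johnson and Markwig \cite{CJM}, who express Varchenko's transport across one resonance wall, for flows on a graph, by means of a poset of cuts. Linear forms on $F$, seen as one-parameter subgroups, were used by Van den Bergh \cite{VdB} to study the local cohomology of semi-invariants. They also underlie the comparison of the derived categories of GIT quotients \cite{HL}, \cite{BFK}.

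Our method is that of cellular resolutions \cite{BS}, and our main debt is to Novik, Postnikov and Sturmfels \cite{NPS}. When the initial object is a polyhedron, the acyclicity that we need is contained in their Theorem 1.3, and Theorem \ref{th:degree} can be derived from their resolution by setting half of the variables equal to $1$ and applying Hochster's formula. To our knowledge, the extension to arbitrary fans and the wall-crossing formulas drawn from it are new, as are Theorems \ref{th:bounds} and \ref{th:universal}. The bounds rest on a theorem of Bj\"orner and Kalai \cite{BK}; sums of Betti numbers over all $B$ of a given size were bounded by Migliore and Nagel \cite{MN}. The two possible effects of a bistellar flip on an induced subcomplex are described in \cite{BD}, and the absence of a closed formula for their average is noted in \cite{CSS}.

\section*{List of notations}
\[
\begin{array}{ll}
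{[E]} & \text{characteristic function of a set }E\\
J^c,\ \Phi_J & \text{complement of }J\text{ in }\{1,\dots,N\};\ (\phi_j)_{j\in J}\\
a^+,\ a^- & \{i;\,a_i>0\},\ \{i;\,a_i<0\},\text{ for }a\in\R^N\\
C^+,\ C^- & \xi^+,\ \xi^-\text{ for any }\xi\text{ in the cell }C\\
\epsilon(C) & (-1)^{\dim C+|C^+|}\\
Q,\ V & \R^N_{\geq0};\ V(\Phi,0)\\
u_i & \text{restriction to }V\text{ of the coordinate }x_i\\
W & \text{free abelian group with basis }w_B\\
Z(B) & \text{coefficient of }w_B\text{ in }Z\in W\\
m_J & \prod_{j\in J}q_j\prod_{i\notin J}(p_i+q_i)=\sum_{B\supseteq J}w_B\\
\geom & \text{the substitution }p_i=[x_i\geq0],\ q_i=[x_i<0]\\
\Delta|_B & \{J\in\Delta;\ J\subseteq B\}
\end{array}
\]

\section{Cells attached to a polyhedron or to a fan}

From now on, $\cone(\Phi)$ is assumed salient only where this is stated.

\subsection{Initial data}
Define $\pi:\R^N\to V^*$ by $\pi(a)=\sum_ia_iu_i$. The map $\xi\mapsto(\xi_1,\dots,\xi_N)$ identifies $F^*$ with $\ker\pi$. Hence the forms $u_j$, $j\in J$, are linearly independent if and only if $\Phi_{J^c}$ spans $F$. We then say that $J$ is \emph{free}.

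A simplicial complex is a family of sets closed under taking subsets. It may be void, that is, have no member at all.

\begin{definition}
An \emph{initial datum} $\theta$, with its simplicial complex $\Delta(\theta)$, is one of the following.

(a) A point $\lambda\in F$. We set $\Delta(\lambda)=\{J;\ \lambda\in\cone(\Phi_{J^c})\}$. Thus $J\in\Delta(\lambda)$ when the $x_j$, $j\in J$, vanish together somewhere on $\p(\Phi,\lambda)$.

(b) A finite fan $\Sigma$ of salient polyhedral cones with support $\pi(Q)$, together with the choice, for each ray of $\Sigma$, of one index $i$ such that $u_i$ generates it. For $\sigma\in\Sigma$, let $I(\sigma)$ be the set of indices of its rays. The complex $\Delta(\Sigma)$ consists of all subsets of the sets $I(\sigma)$.

We call $\theta$ \emph{simplicial} if it is a regular point or a simplicial fan.
\end{definition}

If $\theta$ is simplicial, every $J\in\Delta(\theta)$ is free. A cone $\cone(\Phi_I)$ either lies in a wall or has its facets in walls. So $\Delta(\lambda)$ is constant on a tope $\tau$, and we then write $\tau$ in place of $\lambda$. When $\cone(\Phi)$ is salient, $\pi(Q)=V^*$ and the fans in (b) are complete. If moreover $\tau\subset\cone(\Phi)$, then $\Delta(\tau)$ is the complex of the normal fan of the simple polytope $\p(\Phi,\lambda)$, $\lambda\in\tau$.

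\begin{definition}\label{def:X}
We set
\begin{align*}
H^i(\theta,B)&=\widetilde H^{i-1}(\Delta(\theta)|_B;\Z),\\
X(\Phi,\theta)&=\sum_{J\in\Delta(\theta)}(-1)^{|J|}m_J=\sum_Bz(\theta,B)\,w_B .
\end{align*}
\end{definition}

The cochain complex which defines $H^*(\theta,B)$ has one generator of degree $|J|$ for each $J\in\Delta(\theta)|_B$. Therefore
\begin{equation}\label{eq:euler}
z(\theta,B)=\sum_{J\in\Delta(\theta)|_B}(-1)^{|J|}=\sum_i(-1)^i\operatorname{rank}H^i(\theta,B).
\end{equation}

\begin{lemma}
If $\cone(\Phi)$ is salient and $\tau$ is a tope, then $X(\Phi,\tau)$ is the Combinatorial Brianchon-Gram function of \cite{BV}.
\end{lemma}

\begin{proof}
In our notation, that function is
$$
\sum_{J\in\Delta(\tau)}(-1)^{d-|J|}\prod_{j\in J}p_j\prod_{i\notin J}(p_i+q_i).
$$
Substitute $p_j=(p_j+q_j)-q_j$ and expand. For $K\in\Delta(\tau)$, the coefficient of $(-1)^{|K|}m_K$ is the sum of $(-1)^{d-|J|}$ over $J\in\Delta(\tau)$ containing $K$. This is the Euler characteristic of the face $\{x_k=0,\ k\in K\}$ of the polytope, so it is $1$.
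\end{proof}

\subsection{The cells of an initial datum}
Since $\Phi$ spans $F$, the closure of a cell is a salient cone. We call faces of $C$ the cells contained in $\overline C$. The cells of dimension one are the half-lines normal to the walls, and $\overline C$ is generated by those which it contains.

\begin{definition}
Let
\begin{align*}
\Omega(\lambda)&=\{\xi\in F^*;\ \la\xi,\lambda\ra>0\},\\
\Omega(\Sigma)&=\{\xi\in F^*;\ \xi^-\in\Delta(\Sigma),\ \xi^+\notin\Delta(\Sigma)\}.
\end{align*}
We denote by $\CK(\theta)$ the set of cells $C$ such that $\overline C\setminus\{0\}\subseteq\Omega(\theta)$.
\end{definition}

The set $\CK(\theta)$ contains the cell $\{0\}$ and is closed under taking faces. The next lemma says that $\Omega(\Sigma)$ behaves, piece by piece, like a half-space.

\begin{lemma}\label{lem:local}
Let $\sigma\in\Sigma$, and let $\xi\in F^*$ satisfy $\xi^-\subseteq I(\sigma)$. Then $\xi\in\Omega(\Sigma)$ if and only if $\sum_{i\notin I(\sigma)}\xi_i>0$.
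\end{lemma}

\begin{proof}
The terms of the sum are $\geq0$, so it vanishes exactly when $\xi^+\subseteq I(\sigma)$. It remains to see that $\xi^+\in\Delta(\Sigma)$ implies $\xi^+\subseteq I(\sigma)$. Suppose that $\xi^+\subseteq I(\sigma')$. As $\pi(\xi)=0$, the vector
$$
\sum_{i\in\xi^+}\xi_iu_i=\sum_{i\in\xi^-}|\xi_i|u_i
$$
belongs to $\sigma\cap\sigma'$. This cone is a face of $\sigma'$, so it contains every $u_i$ with $i\in\xi^+$. These $u_i$ generate rays of $\sigma\cap\sigma'$, hence rays of $\sigma$.
\end{proof}

If $\Sigma$ is simplicial, no non zero $\xi$ is supported in a set $I(\sigma)$. So in this case
\begin{equation}\label{eq:simplicial}
\CK(\Sigma)=\{C;\ C^-\in\Delta(\Sigma)\}.
\end{equation}

\subsection{An acyclicity property}
Orient all the cells. A non empty family of cells closed under taking faces spans a chain complex over $\Z$, in which $C$ has degree $\dim C$. It is the augmented cellular complex of the trace of the family on a sphere centered at $0$, with degrees raised by one. We denote a family and its complex by the same letter.

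\begin{proposition}\label{prop:acyclic}
Let $\theta$ be an initial datum, and let
$$
\CK_{\leq J}=\{C\in\CK(\theta);\ C^+\subseteq J\}.
$$
If $J\in\Delta(\theta)$, then $\CK_{\leq J}$ consists of the cell $\{0\}$ alone. Otherwise, all homology groups of $\CK_{\leq J}$ vanish.
\end{proposition}

\begin{proof}
We drop $\theta$ from the notation, and set $\Omega_J=\{\xi\in\Omega;\ \xi^+\subseteq J\}$.

\emph{Step 1: $\Omega_J$ is empty if $J\in\Delta$, and contractible otherwise.}
For a point $\lambda$, the set $\Omega_J$ is convex, and by Farkas' lemma it is empty if and only if $\lambda\in\cone(\Phi_{J^c})$.

For a fan $\Sigma$, the first assertion follows from the definition. Let $J\notin\Delta$. Refine $\Sigma$ to a simplicial fan without adding rays. Taking coordinates in the cones of the refinement gives a continuous map $s:\pi(Q)\to Q$ such that $\pi(s(v))=v$, and $s(v)^+\subseteq I(\sigma)$ whenever $v\in\sigma\in\Sigma$. The set
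$$
U=\{a\in Q;\ a^+\subseteq J,\ a^+\notin\Delta\}
$$
is non empty and convex. For $a\in U$, put $g(a)=a-s(\pi(a))\in F^*$. Choose $\sigma\in\Sigma$ containing $\pi(a)$. Outside $I(\sigma)$, the coordinates of $g(a)$ are those of $a$. They are $\geq0$, and they are not all zero since $a^+\notin\Delta$. By Lemma \ref{lem:local}, $g$ maps $U$ to $\Omega_J$.

In the other direction, $\xi\mapsto\xi_+=(\max(\xi_i,0))_i$ maps $\Omega_J$ to $U$. Let $\xi\in\Omega_J$, with $\xi^-\subseteq I(\sigma)$. Then $\pi(\xi_+)=\pi(\xi_+-\xi)\in\sigma$. So $\xi$ and $g(\xi_+)$ both belong to the convex set
$$
\Big\{\eta\in F^*;\ \eta^-\subseteq I(\sigma),\ \eta^+\subseteq J,\ \sum_{i\notin I(\sigma)}\eta_i>0\Big\}\subseteq\Omega_J .
$$
Thus the identity of $\Omega_J$ is homotopic, along segments, to a map which factors through $U$. Hence $\Omega_J$ is contractible.

\emph{Step 2: passing to cells.} If $J\in\Delta$, we are done. Otherwise, let $\CL$ be the family of cells with $C^+\subseteq J$; in the case of a fan, we also require $C^-\in\Delta$. This family is closed under taking faces, the trace of $\Omega$ on its union is $\Omega_J$, and $\CL\cap\CK=\CK_{\leq J}$. For each $C\in\CL$ there is a linear form $f$ such that
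$$
\overline C\cap\Omega=\overline C\cap\{f>0\}.
$$
This is the definition of $\Omega(\lambda)$, and it is Lemma \ref{lem:local} for a fan.

Remove the cells of $\CL\setminus\CK$ one at a time, by decreasing dimension. When $C$ is removed, it is not a face of any other remaining cell. If $\overline C\cap\Omega=\emptyset$, the trace of $\Omega$ does not change. If not, $\overline C\cap\Omega\simeq\R_{>0}\times P$ with $P=\overline C\cap\{f=1\}$. As $C\notin\CK$, the form $f$ takes a value $\leq0$ on the convex set $\overline C\setminus\{0\}$, and therefore takes the value $0$ there. So the polyhedron $P$ is unbounded. It contains no line, hence it is homeomorphic to a closed half-space, and it retracts by strong deformation onto its relative boundary $(\overline C\setminus C)\cap\{f=1\}$. Removing $C$ thus preserves the homotopy type of the trace of $\Omega$.

At the end, we find that the union of the non zero cells of $\CK_{\leq J}$ is contractible. So is its trace on the sphere.
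\end{proof}

\section{Multiplicities in each degree}

\subsection{A complex for each quadrant}
If $C'$ is a face of $C$, then $C'^+\subseteq C^+$. So the cells with $C^+\subsetneq B$ span a subcomplex of $\CK_{\leq B}$. We denote the quotient by $\CK_B(\theta)$. It has for basis the cells of $\CK(\theta)$ with $C^+=B$.

\begin{theorem}\label{th:degree}
For every initial datum $\theta$, every $B$ and every $i$,
$$
H^i(\theta,B)\simeq H_{|B|-i}(\CK_B(\theta)).
$$
The same holds with coefficients in any field.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the free abelian group on the pairs $(C,J)$ with $C\in\CK(\theta)$ and $C^+\subseteq J\subseteq B$. Give such a pair the degree $|J|-\dim C$. Then $\mathcal D$ is a subcomplex of the tensor product of $\CK(\theta)$ with the augmented cochain complex of the full simplex on $B$. Indeed, the first differential can only shrink $C^+$, and the second one enlarges $J$.

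The pairs with $C^+\neq B$ span a subcomplex of $\mathcal D$. Filter it by $\dim C$. The graded pieces are direct sums of the cochain complexes of the Boolean intervals $\{J;\ C^+\subseteq J\subseteq B\}$. These intervals have more than one element, so the subcomplex is acyclic. The quotient is $\CK_B(\theta)$, with $C$ placed in degree $|B|-\dim C$.

The pairs with $J\notin\Delta(\theta)$ span another subcomplex. Filter it by $|J|$. The graded pieces are direct sums of the complexes $\CK_{\leq J}$, which are acyclic by Proposition \ref{prop:acyclic}. By the same proposition, the quotient has for basis the pairs $(\{0\},J)$ with $J\in\Delta(\theta)|_B$. It is the complex which defines $H^*(\theta,B)$.

So both quotients have the cohomology of $\mathcal D$. All these complexes are free of finite rank, and the conclusion survives a change of coefficients.
\end{proof}

Taking Euler characteristics and using (\ref{eq:euler}), we obtain a closed formula.

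\begin{corollary}\label{co:closed}
We have $X(\Phi,\theta)=\sum_{C\in\CK(\theta)}\epsilon(C)\,w_{C^+}$. Hence, for any two initial data,
$$
X(\Phi,\theta_1)-X(\Phi,\theta_2)=
\sum_{C\in\CK(\theta_1)\setminus\CK(\theta_2)}\!\!\epsilon(C)\,w_{C^+}
-\sum_{C\in\CK(\theta_2)\setminus\CK(\theta_1)}\!\!\epsilon(C)\,w_{C^+}.
$$
\end{corollary}

For two simplicial fans, by (\ref{eq:simplicial}), the difference involves only the linear relations among the $u_i$ whose negative part indexes a cone of exactly one of the fans.

\subsection{A dual polytope}
For a tope, the cells which contribute to a given quadrant can be traded for one polytope.

\begin{proposition}\label{prop:dual}
Assume that $\cone(\Phi)$ is salient, that $\lambda\in\cone(\Phi)$ is regular, and that $B$ and $B^c$ are non empty. Let
$$
R=\{\xi\in F^*;\ \xi_j\geq0\text{ for }j\in B,\ \xi_j\leq0\text{ for }j\notin B\},
$$
and let $\dd=\{\xi\in R;\ \la\xi,\lambda\ra=0,\ \sum_j|\xi_j|=1\}$, a polytope of dimension at most $r-2$. Let $\partial_B\dd$ be the union of its faces $\xi_j=0$, $j\in B$. Then
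$$
H^i(\lambda,B)\simeq H_{|B|-i-1}(\dd,\partial_B\dd).
$$
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the relative complex spanned by all the cells with $C^+=B$. These are the cells of $R$ which do not lie in the union $\partial_BR$ of the faces $\xi_j=0$, $j\in B$. Choose $a\in F^*$ with all $a_j>0$. The maps
$$
\xi\mapsto\xi-t\Big(\min_{j\in B}\xi_j/a_j\Big)a,\qquad0\leq t\leq1,
$$
retract $R\setminus\{0\}$ onto $\partial_BR\setminus\{0\}$. They avoid $0$ because $B^c\neq\emptyset$. Hence $\mathcal R$ is acyclic.

The regular point $\lambda$ vanishes on no cell of dimension one. So a cell of $\mathcal R$ belongs to $\CK(\lambda)$, or belongs to $\CK(-\lambda)$, or is cut transversally by $\lambda^\perp$. Therefore the quotient of $\mathcal R$ by $\CK_B(\lambda)\oplus\CK_B(-\lambda)$ is the cellular complex of $(\dd,\partial_B\dd)$, with degrees raised by two. As $\Delta(-\lambda)$ is void, $\CK_B(-\lambda)$ is acyclic by Theorem \ref{th:degree}. The long exact sequence gives $H_k(\CK_B(\lambda))\simeq H_{k-1}(\dd,\partial_B\dd)$, and we apply Theorem \ref{th:degree} again.
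\end{proof}

\section{Crossing any number of walls}

\subsection{The geometric formula}

\begin{definition}
For an initial datum $\theta$ and $\lambda\in F$, the set of \emph{separating cells} is
$$
\CS(\theta,\lambda)=\{C\in\CK(\theta);\ \la\xi,\lambda\ra\leq0\text{ for all }\xi\in C\}.
$$
It is closed under taking faces. We denote by $\CS_B(\theta,\lambda)$ the complex spanned by its cells with $C^+=B$.
\end{definition}

A cell of dimension one has a constant non zero sign on each tope. Hence $\CS(\theta,\lambda)$ is constant when $\lambda$ varies in a tope $\tau$, and we denote it by $\CS(\theta,\tau)$. For the same reason, when $\theta$ is a point of $\tau_1$, the set $\CS(\theta,\tau_2)$ is the set $\CS(\tau_1,\tau_2)$ of the introduction.

\begin{lemma}\label{lem:sep}
If $\lambda\in\cone(\Pf{B})$, then $\CK_B(\theta)=\CS_B(\theta,\lambda)$ for every $\theta$. Moreover, $z(\lambda,B)$ is then $1$ for $B=\emptyset$, and $0$ otherwise.
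\end{lemma}

\begin{proof}
A form $\xi$ with $\xi^+=B$ is $\leq0$ on every vector of $\Pf{B}$, hence on $\lambda$. This proves the first assertion. The second follows from it and from Corollary \ref{co:closed}, because $\CS(\lambda,\lambda)$ consists of the cell $\{0\}$ alone.
\end{proof}

\begin{theorem}\label{th:geom}
Let $\theta$ be any initial datum and $\lambda$ any point of $F$.

\noindent(i) We have
$$
\geom X(\Phi,\theta)\,[V(\Phi,\lambda)]=\sum_{C\in\CS(\theta,\lambda)}\epsilon(C)\,[\pf(\Phi,C^+,\lambda)].
$$

\noindent(ii) Whenever $\pf(\Phi,B,\lambda)$ is not empty,
$$
H^i(\theta,B)\simeq H_{|B|-i}(\CS_B(\theta,\lambda))\quad\text{for all }i.
$$

\noindent(iii) If $\cone(\Phi)$ is salient, so is $\cone(\Pf{C^+})$ for every cell $C$, and all the polyhedra in (i) are bounded.
\end{theorem}

\begin{proof}
If $\pf(\Phi,B,\lambda)$ is not empty, then $\lambda\in\cone(\Pf{B})$. By Lemma \ref{lem:sep}, (i) follows from Corollary \ref{co:closed} and (ii) from Theorem \ref{th:degree}. For (iii), take $\xi\in C$ and $a\in F^*$ with all $a_j>0$. For small $t>0$, the form $ta-\xi$ is positive on every vector of $\Pf{C^+}$.
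\end{proof}

For $\theta=\lambda$, the right hand side of (i) is $[\p(\Phi,\lambda)]$. So Definition \ref{def:X} does continue the polyhedron, even when it is unbounded or not simple. In the salient case, we may multiply (i) by a polynomial, then integrate or sum over lattice points. This gives the value, at any $\lambda$, of the polynomials and quasi-polynomials attached to a tope in \cite{BV}.

\begin{remark}
Suppose that $\overline{\tau_1}\cap\overline{\tau_2}$ has codimension $c$. The separating cells are orthogonal to it, so they have dimension at most $c$. For $\lambda\in\tau_2$ and $B\neq\emptyset$, a non empty piece $\pf(\Phi,B,\lambda)$ can thus carry cohomology only in the degrees $|B|-c,\dots,|B|-1$. For $c=1$, the new polytope of (\ref{eq:BV}) lies in degree $|A|-1$.
\end{remark}

\subsection{The combinatorial formula}
Fix a tope $\tau$. Call $B$ \emph{feasible} if $\tau\subset\cone(\Pf{B})$, and set
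$$
Y_A=\flip_AX(\Pf{A},\tau).
$$
If $A$ is not feasible, then $Y_A=0$. Let $W_0\subseteq W$ be the span of the $m_J$ with $J$ free. The following lemma is a form of the Varchenko-Gelfand description of functions on the regions of an arrangement \cite{VG}.

\begin{lemma}\label{lem:basis}
The $Y_A$, with $A$ feasible, form a basis of $W_0$. For every $Z\in W_0$, we have $Z=\sum_AZ(A)\,Y_A$.
\end{lemma}

\begin{proof}
The systems $\Phi$ and $\Pf{A}$ have the same topes and the same free sets. Moreover, $\flip_Am_J$ is a combination of the $m_K$ with $K\subseteq J$. Hence $Y_A\in W_0$.

The number $Y_A(B)$ is the coefficient of $w_{A\triangle B}$ in $X(\Pf{A},\tau)$, and flipping $\Pf{A}$ along $A\triangle B$ gives $\Pf{B}$. Lemma \ref{lem:sep}, applied to $\Pf{A}$, shows that $Y_A(B)=\delta_{A,B}$ for all feasible $B$.

It remains to prove that a non zero element $Z=\sum_Jc_Jm_J$ of $W_0$ cannot vanish on all feasible sets. Choose $J$ maximal with $c_J\neq0$. As $\Phi_{J^c}$ spans $F$ and $\tau$ is open, there is $x\in\R^N$ with $\sum_ix_i\phi_i\in\tau$, whose zero coordinates are exactly those indexed by $J$. Perturbing these coordinates, we see that $x^-\cup T$ is feasible for every $T\subseteq J$. Now
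$$
\sum_{T\subseteq J}(-1)^{|J\setminus T|}Z(x^-\cup T)=\sum_{J\subseteq K\subseteq J\cup x^-}c_K=c_J\neq0 .
$$
So $Z$ does not vanish on all of these sets.
\end{proof}

\begin{theorem}\label{th:comb}
For every simplicial initial datum $\theta$ and every tope $\tau$,
$$
X(\Phi,\theta)=\sum_{C\in\CS(\theta,\tau)}\epsilon(C)\,\flip_{C^+}X(\Pf{C^+},\tau).
$$
After collecting terms, this is the only expansion of $X(\Phi,\theta)$ in the non zero polynomials $\flip_AX(\Pf{A},\tau)$.
\end{theorem}

\begin{proof}
As $\theta$ is simplicial, $X(\Phi,\theta)\in W_0$. Lemma \ref{lem:basis} and Corollary \ref{co:closed} give $X(\Phi,\theta)=\sum_{C\in\CK(\theta)}\epsilon(C)Y_{C^+}$, together with uniqueness. If $Y_{C^+}\neq0$, then $C^+$ is feasible, and $C$ is a separating cell by Lemma \ref{lem:sep}.
\end{proof}

Theorem \ref{th:main} is the case where $\theta$ is a point of $\tau_1$ and $\tau=\tau_2$. In this case, the separating cells of dimension one correspond to the $\ell$ separating walls. A cell of dimension $j$ is determined by any $j$ linearly independent edges, since it contains the sum of their generators. This gives the bound $\sum_{j\leq r}\binom{\ell}{j}$ on the number of terms.

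Unlike Theorem \ref{th:geom}, Theorem \ref{th:comb} needs $\theta$ to be simplicial. For $\Phi=(1,1)$ and $\theta=0$, the polynomial $X(\Phi,0)=p_1p_2$ is not in $W_0$.

\subsection{Two examples}

\begin{example}
We take the tetragon studied in \cite{BV}:
$$
\phi_1=(1,0),\quad\phi_2=(0,1),\quad\phi_3=\tfrac12(-1,1),\quad\phi_4=\tfrac12(1,1).
$$
Three walls separate $\tau_1=\{\lambda_2>\lambda_1>0\}$ from $\tau_2=\{-\lambda_2>\lambda_1>0\}$. There are six separating cells, listed below by one of their points.
$$
\begin{array}{c|cccccc}
\xi&(0,0)&(1,1)&(1,2)&(0,1)&(-1,2)&(-1,1)\\\hline
\dim C&0&1&2&1&2&1\\
C^+&\emptyset&124&1234&234&234&23\\
\epsilon(C)&+&+&+&+&-&-
\end{array}
$$
The sets $\emptyset$ and $124$ are not feasible for $\tau_2$, and the two terms $234$ cancel. Thus $X(\Phi,\tau_1)=Y_{1234}-Y_{23}$. This can be checked directly from
\begin{align*}
X(\Phi,\tau_1)&=(p_1p_4-q_1q_4)(p_2p_3-q_2q_3),\\
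Y_{1234}&=(p_3+q_3)(p_1p_2p_4+q_1q_2q_4),\\
Y_{23}&=(p_2+q_2)(p_1q_3p_4+q_1p_3q_4).
\end{align*}
On $\tau_2$, the continuation is an open triangle, in degree $2$, minus a semi-open triangle, in degree $1$.
\end{example}

\begin{example}
No separating cell can be left out of (\ref{eq:main}) in general. Replace any system $\Phi$ by the non salient system $(\Phi,-\Phi)$, which has the same topes and the same cells. Now $C^+$ determines $C$. Moreover, the system flipped along $C^+$ generates the cone of all $\lambda$ which are $\leq0$ on $C$, so $C^+$ is feasible for every separating cell. By Lemma \ref{lem:basis}, the terms of (\ref{eq:main}) are linearly independent.
\end{example}

\section{Size of the multiplicities and of their jumps}

In the rest of the article, $\cone(\Phi)$ is salient. We fix a field, and we denote by $h^i(\theta,B)$ the dimension of $\widetilde H^{i-1}(\Delta(\theta)|_B)$ over it.

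If $\theta$ is simplicial, then $\Delta(\theta)$ is void or triangulates a sphere of dimension $d-1$. Alexander duality gives
\begin{equation}\label{eq:AD}
h^i(\theta,B)=h^{d-i}(\theta,B^c).
\end{equation}
Bj\"orner and Kalai \cite{BK} proved that, for a simplicial complex on a set of $b\geq1$ elements, there is an antichain of subsets of $\{1,\dots,b-1\}$ which has exactly $\dim\widetilde H^{i-1}$ members of size $i$, for every $i$. By the LYM inequality for antichains, if $B\neq\emptyset$, then $h^i(\theta,B)=0$ for $i\geq|B|$, and
\begin{equation}\label{eq:LYM}
\sum_{i<|B|}h^i(\theta,B)\binom{|B|-1}{i}^{-1}\leq1.
\end{equation}

\begin{lemma}\label{lem:binom}
Let $k,l,k',l',\kappa,\kappa'$ be integers $\geq0$ such that $k+l\leq2\kappa$ and $k'+l'\leq2\kappa'$. Then
$$
\binom{k+k'}{k}^{-1}+\binom{l+l'}{l}^{-1}\geq2\binom{\kappa+\kappa'}{\kappa}^{-1}.
$$
\end{lemma}

\begin{proof}
Let $M=\binom{\kappa+\kappa'}{\kappa}$. Increasing $l$ and $l'$ if necessary, we may assume that $k=\kappa-a$, $l=\kappa+a$, $k'=\kappa'-a'$ and $l'=\kappa'+a'$.

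If $aa'>0$, we may assume by symmetry that $a,a'\geq1$. Pascal's rule, used twice, gives $\binom{k+k'}{k}\leq\binom{\kappa+\kappa'-2}{\kappa-1}\leq M/2$, and this is enough.

Let $aa'\leq0$. For $0\leq t\leq n$, put
$$
\gamma(n,t)=\frac{(n+t)!\,(n-t)!}{n!^2}=\prod_{j=1}^t\frac{n+j}{n-j+1}.
$$
This number is $\geq1$, non decreasing in $t$ and non increasing in $n$. Since $|a+a'|\leq\max(|a|,|a'|)$, we get
$$
\binom{k+k'}{k}\binom{l+l'}{l}=M^2\,\frac{\gamma(\kappa+\kappa',|a+a'|)}{\gamma(\kappa,|a|)\,\gamma(\kappa',|a'|)}\leq M^2 .
$$
We conclude by the inequality of arithmetic and geometric means.
\end{proof}

\begin{theorem}\label{th:bounds}
Let $\theta,\theta_1,\theta_2$ be simplicial initial data and let $B\subseteq\{1,\dots,N\}$.

\noindent(i) With $n=\lfloor N/2\rfloor$, we have
$$
|z(\theta_1,B)-z(\theta_2,B)|\leq\binom{n}{\lfloor n/2\rfloor}.
$$
For every $N\geq2$, equality holds for some system, two of its topes and some $B$.

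\noindent(ii) With $\kappa=\lceil d/2\rceil$ and $\kappa'=\lceil r/2\rceil-1$, we have
$$
|z(\theta,B)|\leq\sum_ih^i(\theta,B)\leq\binom{\kappa+\kappa'}{\kappa}.
$$
For all even $d,r\geq2$, both inequalities are equalities for some system, one of its topes and some $B$.
\end{theorem}

\begin{proof}
(i) By (\ref{eq:AD}), $z(\theta,B)=(-1)^dz(\theta,B^c)$, so we may assume $|B|\leq n$. If $B=\emptyset$, both multiplicities are $0$ or $1$. Otherwise, (\ref{eq:LYM}) gives
$$
-\max_{i\text{ odd}}\binom{n-1}{i}\leq z(\theta,B)\leq\max_{i\text{ even}}\binom{n-1}{i}.
$$
The two maxima add up to $\binom{n}{\lfloor n/2\rfloor}$.

For equality, slice a cube. The equations $x_j+x_{n+j}=1$ for $1\leq j\leq n$, and $x_1+\dots+x_n=t$, define a partition polytope. If $N$ is odd, add the equation $x_N=1$. Let $B=\{n+1,\dots,2n\}$. For non integral $t<n$, the complex $\Delta|_B$ consists of the subsets of $B$ of size less than $t$, and it does not change if the parameter is perturbed slightly to a regular one. Let $k=\lfloor n/2\rfloor$. By (\ref{eq:euler}), the multiplicity changes by $(-1)^k\binom nk$ between $t=k-\frac12$ and $t=k+\frac12$.

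(ii) If $B$ or $B^c$ is empty, the sum is at most $1$. Otherwise, for each $k$ with $h^k(\theta,B)\neq0$, put
$$
l=d-k,\qquad k'=|B|-1-k,\qquad l'=|B^c|-1-l.
$$
As $h^l(\theta,B^c)=h^k(\theta,B)\neq0$, these integers are $\geq0$. Also $k+l=d\leq2\kappa$ and $k'+l'=r-2\leq2\kappa'$. Adding (\ref{eq:LYM}) for $B$ and for $B^c$, we obtain
$$
\sum_kh^k(\theta,B)\left(\binom{k+k'}{k}^{-1}+\binom{l+l'}{l}^{-1}\right)\leq2 .
$$
Lemma \ref{lem:binom} gives the bound.

Now let $d=2\kappa$ and $N=2n$, where $n=\kappa+\kappa'+1$. Take the polar of the cyclic $d$-polytope with vertices $1,\dots,N$. Using slack variables, we write it as a partition polytope. As it is simple, we may take the parameter regular. The complex $\Delta$ is then the boundary complex of the cyclic polytope. Every set of $\kappa$ vertices is a face, and by Gale's evenness condition every facet is a disjoint union of $\kappa$ pairs $\{j,j+1\}$ modulo $N$ \cite[Chapter 0]{Zie}. If $B$ is the set of even indices, then $\Delta|_B$ consists of all subsets of $B$ of size at most $\kappa$. Its only non zero Betti number is $h^\kappa=\binom{n-1}{\kappa}$.
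\end{proof}

For $d=2$ and $r=4$, the bound in (ii) is $2$. So the hexagon with a multiplicity $-2$ computed at the end of \cite{BV} is extremal. We do not know the exact maximum in (ii) in general when $d$ or $r$ is odd.

\section{Individual cohomology groups of toric varieties}

\subsection{Cohomology of a divisor}
Let $V_\Z$ be a lattice in $V$. Let $\Sigma$ be a complete fan whose $N$ rays have $u_1,\dots,u_N$ as primitive generators, let $M_\Sigma$ be its toric variety, and let $D_j$ be the invariant prime divisors. For $b\in\Z^N$, put $D=\sum_jb_jD_j$ and $\lambda=\sum_jb_j\phi_j$.

Let $y\in V_\Z$ and $B=(b+y)^-$. By Demazure's theorem \cite[Theorem 9.1.3]{CLS}, the part of weight $y$ of $H^i(M_\Sigma,\mathcal O(D))$ is the reduced cohomology, in degree $i-1$, of the union of the convex hulls of the sets $\{u_j;\ j\in I(\sigma)\cap B\}$, $\sigma\in\Sigma$. By the nerve theorem, this union has the homotopy type of $\Delta(\Sigma)|_B$. So Theorem \ref{th:geom} has the following consequence.

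\begin{corollary}
Let $n_B$ be the number of points of $b+V_\Z$ in $\pf(\Phi,B,\lambda)$. Then, for every $i$,
$$
\dim H^i(M_\Sigma,\mathcal O(D))=\sum_Bn_B\operatorname{rank}H_{|B|-i}(\CS_B(\Sigma,\lambda)),
$$
where $B$ runs over the sets $C^+$ with $C\in\CS(\Sigma,\lambda)$. If $\Sigma$ is the normal fan attached to a tope $\tau$, we may use $\CS(\tau,\lambda)$ instead.
\end{corollary}

\subsection{The degree in which a wall acts}
Let $\tau_1$ and $\tau_2$ be adjacent along a wall $H$. Let $A_1$ and $A_2$ index the vectors lying strictly on the side of $\tau_1$ and of $\tau_2$, and let $E$ index those lying in $H$. We say that the crossing is \emph{simple} if $A_1$ and $A_2$ are non empty, $\Phi_E$ is a basis of $H$, and $\overline{\tau_1}\cap\overline{\tau_2}\subseteq\cone(\Phi_E)$. Then $d=|A_1|+|A_2|-1$.

For a simplicial complex $G$ on $E$, let $G^\vee=\{S\subseteq E;\ E\setminus S\notin G\}$. The alternative in the next lemma is the known effect of a bistellar flip \cite{BD}.

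\begin{lemma}\label{lem:simple}
Consider a simple crossing. If $B\setminus E$ is neither $A_1$ nor $A_2$, then $h^i(\tau_1,B)=h^i(\tau_2,B)$ for all $i$. There is a simplicial complex $\Gamma_1$ on $E$ such that, for $B=A_1\cup S$ with $S\subseteq E$,
$$
\sum_i\big(h^i(\tau_1,B)-h^i(\tau_2,B)\big)t^i=
\begin{cases}
t^{|A_1|-1}&\text{if }S\in\Gamma_1,\\
-t^{|A_1|}&\text{if }S\notin\Gamma_1 .
\end{cases}
$$
The complex obtained by exchanging the two sides is $\Gamma_2=\Gamma_1^\vee$. We have $\emptyset\in\Gamma_1$ and $E\notin\Gamma_1$.
\end{lemma}

\begin{proof}
Write $\Delta_k=\Delta(\tau_k)$. If $\cone(\Phi_{J^c})$ contains $\tau_2$ but not $\tau_1$, it has a facet in $H$. This forces $J^c$ to avoid $A_1$, to contain $E$ and to meet $A_2$. Conversely, these three conditions imply that the cone contains $\tau_2$ and not $\tau_1$. So
$$
\Delta_2\setminus\Delta_1=\{J;\ A_1\subseteq J\subsetneq A_1\cup A_2\},
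$$
and symmetrically. Let $\Delta_0=\Delta_1\cup\Delta_2\cup\{A_1\cup A_2\}$. The faces of $\Delta_0|_B$ which are not in $\Delta_k$ form the interval $\{J;\ A_k\subseteq J\subseteq B\setminus E\}$, whose cochain complex is acyclic unless $B\setminus E=A_k$. This proves the first assertion.

For $B=A_1\cup S$, the complex $\Delta_2|_B$ is obtained from $\Delta_1|_B$ by adding the single face $A_1$. Let $\Gamma_1$ be the set of $S$ for which the cycle $\partial A_1$ is not a boundary in $\Delta_1|_B$. It is a simplicial complex containing $\emptyset$. Adding the face lowers $h^{|A_1|-1}$ by one if $S\in\Gamma_1$, and raises $h^{|A_1|}$ by one otherwise. Finally, (\ref{eq:AD}) gives $\Gamma_2=\Gamma_1^\vee$, and $\emptyset\in\Gamma_2$ means $E\notin\Gamma_1$.
\end{proof}

The two cases agree at $t=-1$, which is why (\ref{eq:BV}) does not see $\Gamma_1$. We show that the lemma gives all the constraints on this complex. The proof starts from the way a complex and its dual fit together in a Bier sphere \cite{Mat}.

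\begin{theorem}\label{th:universal}
For every finite non empty set $E$, there is an integer $n$ with the following property. For every simplicial complex $G$ on $E$ with $\emptyset\in G$ and $E\notin G$, there is a simple crossing in a salient system, with $|A_1|=|A_2|=n$, such that $\Gamma_1=G$ over every field.
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Put $G_1=G$ and $G_2=G^\vee$. Let $\mathbf 1=(1,\dots,1)\in\R^E$, let $\rho$ be the orthogonal projection onto $\mathbf 1^\perp$, and let
$$
\CN_k=\{\nu\in\R^E_{\geq0};\ \nu^+\in G_k,\ \|\rho(\nu)\|=1\},\qquad k=1,2.
$$
Since $E\notin G_k$, the set $\CN_k$ is compact, and every non zero $\nu\geq0$ with $\nu^+\in G_k$ has a positive multiple in it.

Let $\nu\in\CN_1$ and $\nu'\in\CN_2$. By the definition of $G^\vee$, their supports do not cover $E$. So $\nu+\nu'$ is not a multiple of $\mathbf 1$, that is, $\rho(\nu)\neq-\rho(\nu')$. By compactness, there is $0<\delta\leq\frac12$ such that
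$$
\la\rho(\nu),\rho(\nu')\ra\geq-1+2\delta\qquad(\nu\in\CN_1,\ \nu'\in\CN_2).
$$

For $k=1,2$, choose a finite non empty family $(a_i)_{i\in A_k}$ in $\rho(\CN_k)\cup\{0\}$, such that every $\nu\in\CN_k$ satisfies $\la\nu,a_i\ra\geq1-\delta$ for some $i\in A_k$. We take $A_1$, $A_2$ and $E$ disjoint. There are finitely many $G$, so by repeating vectors we can arrange that $|A_1|=|A_2|=n$ does not depend on $G$. Choose $\eta>0$ such that $2\eta\la\nu,\mathbf 1\ra<\delta$ on $\CN_1\cup\CN_2$, and put $\alpha_i=\eta\mathbf 1-a_i$. Then, for every $i\in A_1$ and every $\nu\in\CN_2$, there is $j\in A_2$ with
\begin{equation}\label{eq:neg}
\la\nu,\alpha_i+\alpha_j\ra<\delta+(1-2\delta)-(1-\delta)=0.
\end{equation}
The same holds with $1$ and $2$ exchanged.

In $F=\R\oplus\R^E$, let $\Phi$ consist of the vectors
$$
(1,\alpha_i)\ \ (i\in A_1),\qquad(-1,\alpha_j)\ \ (j\in A_2),\qquad(0,e_c)\ \ (c\in E).
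$$
The form $(t,w)\mapsto\la\mathbf 1,w\ra$ is positive on all of them, so $\cone(\Phi)$ is salient. Take a point of $\cone(\Phi_E)$ which lies on no wall other than $H=\R^E$. The two topes next to it give a simple crossing.

\emph{Step 2: $\Gamma_1\subseteq G_1$.} Let $S\notin G_1$, so that $E\setminus S\in G_2$. Fix $i\in A_1$. The convex hull of the points $\alpha_i+\alpha_j$, $j\in A_2$, contains a point $w$ with $w_c\leq0$ for all $c\in E\setminus S$. Otherwise, the separation theorem would give a non zero $\nu\geq0$, supported in $E\setminus S$ and positive on all these points, against (\ref{eq:neg}).

Write $w=\alpha_i+\sum_{j\in A_2}t_j\alpha_j$ with $t_j\geq0$ and $\sum_jt_j=1$. Then
$$
\phi_i+\sum_{j\in A_2}t_j\phi_j-\sum_{c\in E}w_c\phi_c=0 .
$$
This relation is a vector $v^i\in V$. Its coordinates in $A_1$ are $\delta_{i,k}$, $k\in A_1$, and its coordinates outside $B=A_1\cup S$ are $\geq0$. The span $L$ of the $v^i$, $i\in A_1$, is a complement in $V$ to the subspace $\{x_k=0,\ k\in A_1\}$.

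Let $\lambda\in\tau_2$. As $A_1\in\Delta(\tau_2)$, the simple polytope $\p(\Phi,\lambda)$ has a face $\{x_k=0,\ k\in A_1\}$ of dimension $d-|A_1|$. Take $y$ in its relative interior, and let
$$
P=\p(\Phi,\lambda)\cap(y+L).
$$
A point of $P$ is $x=y+\sum_{i\in A_1}x_iv^i$ with $x_i\geq0$. So all its coordinates outside $B$ are positive. Near $y$, the polytope $P$ is defined by the inequalities $x_i\geq0$, $i\in A_1$, alone. Thus it has dimension $|A_1|$, and $y$ is one of its vertices.

The faces of $\p(\Phi,\lambda)$ on which more than $|A_1|$ coordinates vanish have dimension less than $d-|A_1|$. For generic $y$, they do not meet $y+L$. Then $P$ is simple, and the sets of coordinates which vanish together on $P$ form a simplicial sphere of dimension $|A_1|-1$. This sphere is contained in $\Delta(\tau_2)|_B$ and has $A_1$ as a facet. All its other faces belong to $\Delta(\tau_1)|_B$. Hence $\partial A_1$ is a boundary in $\Delta(\tau_1)|_B$, already over $\Z$, and $S\notin\Gamma_1$.

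\emph{Step 3: conclusion.} The construction is symmetric, so we also have $\Gamma_2\subseteq G_2$, that is, $\Gamma_1^\vee\subseteq G^\vee$. This duality reverses inclusions, so $G\subseteq\Gamma_1$.
\end{proof}

For a given $E$, all these crossings have the same vectors in the wall and the same sets $A_1$, $A_2$. They therefore have the same jump $X(\Phi,\tau_1)-X(\Phi,\tau_2)$, while the jumps of the individual groups take every form allowed by Lemma \ref{lem:simple}.

\end{document}
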